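# A contraction principle and waiting times for rogue waves in multiphase solutions of the focusing NLS equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertola, El and Tovbis showed that a family of finite-band solutions of the focusing nonlinear Schrödinger equation contains rogue waves when a certain ratio of spectral quantities exceeds a threshold. The denominator of this ratio, the mean intensity, is given by hyperelliptic integrals. We prove that in every genus the mean intensity is a strictly increasing function of the pairwise distances between the branch points. This determines the exact range of the ratio for given band heights and yields sharp rogue wave conditions that contain no integrals. We then pass from families to individual solutions. For almost every spectrum of genus $g\ge3$, every solution comes within $\varepsilon$ of its maximal amplitude in every space-time square of side $\varepsilon^{-(g-2)/4}$, up to a logarithmic factor. The exponent is optimal.

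## 1. Introduction

A wave is commonly called rogue if its intensity exceeds the mean intensity of the field by a factor $C_r$, conventionally $C_r=8$. A standard model for such waves is the focusing nonlinear Schrödinger (fNLS) equation
$$
i\psi_t+\psi_{xx}+2|\psi|^2\psi=0. \tag{1.1}
$$
Its Akhmediev, Kuznetsov–Ma and Peregrine breathers are degenerate cases of finite-band solutions [2, 3]. A finite-band solution of genus $g$ is specified by $g+1$ conjugate pairs of branch points $a_j\pm ib_j$ and a point of the phase torus $\mathbb T^g$.

The maximum of $|\psi|$ over the torus is $B=\sum b_j$. This was proved by Wright [4] for $g=2$ and by Bertola and Tovbis [5] in general. Bertola, El and Tovbis [1] expressed the mean intensity $I=\langle|\psi|^2\rangle$ through hyperelliptic periods and obtained the rogue wave criterion
$$
K_g=\frac{B^2}{I}>C_r. \tag{1.2}
$$
Two questions remain. The first is which spectra satisfy (1.2). In [1] this was explored numerically for a symmetric genus two family, where the side bands had to be tall and close to the central band. The second is how much of the $(x,t)$-plane one must inspect to find the wave whose existence (1.2) allows.

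Later work has related the mean intensity to potential theory. Kuijlaars and Tovbis [6] treated soliton gases by minimising a Green energy. Closest to our work, Bertola and Tovbis [7] showed that $I$ is twice the Dirichlet energy of the Zakharov–Shabat spectrum. They also showed that this spectrum minimises the energy among sets joining the *same* branch points with at least the same connectivity. Statistics of extreme waves in soliton gases were studied in [8, 9], and Grinevich and Santini [10] computed recurrence times for small periodic perturbations of a plane wave. To our knowledge, neither a comparison of the intensities of *different* spectra nor a sharp waiting time for general spectra has been available.

In this paper we address both questions for arbitrary genus. We prove that $I$ decreases under every contraction of the branch points (Theorem 2). It follows that, with $b_0\ge\dots\ge b_g$,
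$$
b_0^2-b_1^2+b_2^2-\dots\;\le\; I\;<\;b_0^2+b_1^2+\dots+b_g^2 \qquad (g\ge1).
$$
We also find the exact range of $I$ for given heights $b_j$ (Theorem 3). We then determine, up to logarithms, the rate at which an individual solution approaches the amplitude $B$ (Theorem 4). The longer derivations are in the Appendices.

## 2. The rogue wave criterion under contractions of the spectrum

By a *spectrum* we mean a tuple $\boldsymbol\alpha=(\alpha_0,\dots,\alpha_g)$ of distinct points $\alpha_j=a_j+ib_j$ with $b_j>0$. We call $a_j$ the position and $b_j$ the height of the band $[\bar\alpha_j,\alpha_j]$. Put
$$
P(z)=\prod_{j=0}^g(z-\alpha_j)(z-\bar\alpha_j),\qquad R(z)=\sqrt{P(z)}\sim z^{g+1}.
$$
There is a unique differential $dp=\Pi(z)\,dz/R(z)$, with $\Pi$ real and monic of degree $g+1$, that has no residues and only real periods. If the positions are distinct, these conditions say that $\oint_{\mathbb A_j}dp=0$ for the loop $\mathbb A_j$ around each band. The mean intensity is given by ([1, Appendix A], [7])
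$$
p'(z)=1-\frac{I(\boldsymbol\alpha)}{2z^2}+O(z^{-3}),\qquad z\to\infty. \tag{2.1}
$$
In particular $I(\lambda\boldsymbol\alpha)=\lambda^2I(\boldsymbol\alpha)$ for $\lambda>0$.

We also allow *degenerate* spectra, in which points may coincide or be real. For these we delete the real points, delete coinciding points in pairs, and let $I$ be the intensity of what remains. If nothing remains, $I=0$.

Call a compact set $\Gamma\subset\mathbb C$ *admissible* if:

- it is symmetric about the real axis and contains all $2g+2$ points $\alpha_j,\bar\alpha_j$;
- it has finitely many components, each containing an even number of these points, counted with multiplicity.

Rotating $\Gamma$ about the real axis in four dimensions gives
$$
\widehat\Gamma=\{(x,y\mathbf n)\in\mathbb R\times\mathbb R^3:\ x+iy\in\Gamma,\ |\mathbf n|=1\}.
$$
The Newtonian capacity of a compact set $E\subset\mathbb R^4$ is [11]
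$$
\operatorname{cap}E=\frac1{\inf_\mu\mathcal E(\mu)}=\frac1{4\pi^2}\inf_\chi\int|\nabla\chi|^2,\qquad 
\mathcal E(\mu)=\iint\frac{d\mu(X)\,d\mu(Y)}{|X-Y|^2}. \tag{2.2}
$$
Here $\mu$ runs over probability measures on $E$, and $\chi$ over smooth functions equal to $0$ near $E$ and to $1$ near infinity. If $\operatorname{cap}E>0$, there is a unique minimising $\mu$, the equilibrium measure. A ball of radius $\rho$ has capacity $\rho^2$. Lines and two-dimensional spheres are polar, that is, of capacity zero.

**Proposition 1.** *For every spectrum, degenerate or not,*
$$
I(\boldsymbol\alpha)=2\min_{\Gamma\ \mathrm{admissible}}\operatorname{cap}\widehat\Gamma, \tag{2.3}
$$
*and $I$ is continuous in $\boldsymbol\alpha$. For a non-degenerate spectrum there is a minimiser $\Sigma$ such that the support of the equilibrium measure of $\widehat\Sigma$ contains all the spheres $\{(a_j,b_j\mathbf n):|\mathbf n|=1\}$.*

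The proof is in Appendix A. The set $\Sigma$ is essentially the Zakharov–Shabat spectrum, and (2.3) is a half-plane analogue of Stahl's minimal capacity theorem [12]. Unlike the minimum principle of [7], it places no restriction on which branch points are joined. We need this freedom because a contraction can change the connectivity.

**Theorem 2 (contraction principle).** *Let $\boldsymbol\alpha$ be a spectrum and $\boldsymbol\alpha'$ a possibly degenerate spectrum with*
$$
|\alpha_j'-\alpha_k'|\le|\alpha_j-\alpha_k|,\qquad |\alpha_j'-\bar\alpha_k'|\le|\alpha_j-\bar\alpha_k|,\qquad 0\le j,k\le g. \tag{2.4}
$$
*Then $I(\boldsymbol\alpha')\le I(\boldsymbol\alpha)$. Equality holds only if $b_j'=b_j$ and $a_j'=\pm a_j+c$ for all $j$, with a common sign and a common constant $c$.*

*In particular, moving the bands closer together at fixed heights strictly increases $K_g$.*

*Proof.* By (2.4), the map $\alpha_j\mapsto\alpha_j'$, $\bar\alpha_j\mapsto\bar\alpha_j'$ is 1-Lipschitz. By Kirszbraun's theorem [13] it has a 1-Lipschitz extension $\Phi_0:\mathbb C\to\mathbb C$. The map
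$$
\Phi(z)=\tfrac12\big(\Phi_0(z)+\overline{\Phi_0(\bar z)}\big)
$$
is also a 1-Lipschitz extension, and it commutes with conjugation.

Let $\Gamma'=\Phi(\Sigma)$. Each component of $\Sigma$ is mapped into a single component of $\Gamma'$. Hence $\Gamma'$ is admissible for $\boldsymbol\alpha'$.

Define $\widehat\Phi(x,y\mathbf n)=(\operatorname{Re}\Phi(z),\operatorname{Im}\Phi(z)\,\mathbf n)$ for $z=x+iy$. This is well defined by the symmetry of $\Phi$, and it maps $\widehat\Sigma$ onto $\widehat{\Gamma'}$. With $z_l=x_l+iy_l$ and $\tau=\mathbf n_1\cdot\mathbf n_2$ we have
$$
|(x_1,y_1\mathbf n_1)-(x_2,y_2\mathbf n_2)|^2=\frac{1+\tau}2|z_1-z_2|^2+\frac{1-\tau}2|z_1-\bar z_2|^2. \tag{2.5}
$$
Neither term increases under $\Phi$, so $\widehat\Phi$ is 1-Lipschitz on $\mathbb R^4$.

We now use the classical argument that contractions reduce capacity [11]. We may assume $I(\boldsymbol\alpha')>0$. Let $\mu'$ be the equilibrium measure of $\widehat{\Gamma'}$. Since $\widehat\Phi$ is a continuous surjection of compact sets, $\mu'$ is the image of a probability measure $\mu$ on $\widehat\Sigma$. Then
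$$
\frac2{I(\boldsymbol\alpha)}=\frac1{\operatorname{cap}\widehat\Sigma}\le\mathcal E(\mu)\le\mathcal E(\mu')=\frac1{\operatorname{cap}\widehat{\Gamma'}}\le\frac2{I(\boldsymbol\alpha')} .
$$

If equality holds throughout, $\mu$ is the equilibrium measure of $\widehat\Sigma$ and $\widehat\Phi$ preserves distances on its support. By Proposition 1 and (2.5) with $\tau=\pm1$, all inequalities in (2.4) are then equalities. This gives $b_j'=b_j$ and $|a_j'-a_k'|=|a_j-a_k|$, as claimed. ∎

The two extreme arrangements of the bands, all on one vertical line or all far apart, now determine the range of $I$.

**Theorem 3.** *Fix $g\ge1$ and heights $b_0\ge\dots\ge b_g>0$. Put $S=\sum b_j^2$ and $I_*=I(ib_0,\dots,ib_g)$. Every spectrum with these heights satisfies*
$$
\sum_{j=0}^g(-1)^jb_j^2\le I_*\le I(\boldsymbol\alpha)<S. \tag{2.6}
$$
*For any distinct positions $\mathbf a=(a_0,\dots,a_g)$, the function $\lambda\mapsto I(\lambda\mathbf a+i\mathbf b)$ is strictly increasing and maps $[0,\infty)$ onto $[I_*,S)$.*

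*Proof.* Strict monotonicity follows from Theorem 2, and continuity from Proposition 1. By scaling and (B.2),
$$
I(\lambda\mathbf a+i\mathbf b)=\lambda^2I(\mathbf a+i\mathbf b/\lambda)\to S\qquad(\lambda\to\infty).
$$
This proves the last statement. Any spectrum with the given heights contracts to $i\mathbf b$, and is itself a contraction of $\lambda\mathbf a+i\mathbf b$ for large $\lambda$. Hence $I_*\le I<S$. The first inequality in (2.6) is (B.1). ∎

For given heights there are therefore exactly three cases.

1. If $B^2\ge C_rS$, the criterion (1.2) holds wherever the bands are placed.
2. If $B^2\le C_rI_*$, it fails wherever they are placed. This happens in particular if $B^2\le C_r\sum(-1)^jb_j^2$.
3. Otherwise, each set of distinct positions $\mathbf a$ has a single critical spacing $\lambda_*\in(0,\infty)$. The spectrum $\lambda\mathbf a+i\mathbf b$ satisfies (1.2) precisely for $0<\lambda<\lambda_*$.

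**Equal heights.** If all heights equal $b$, then $I_*=b^2$ for even $g$ and $I_*=0$ for odd $g$. So $K_g$ takes exactly the values
$$
g+1<K_g<(g+1)^2\quad(g\ge2\text{ even}),\qquad g+1<K_g<\infty\quad(g\text{ odd}).
$$
With $C_r=8$, every equal-height spectrum of genus $g\ge7$ satisfies the criterion, and $7$ cannot be lowered.

**The family of [1, Fig. 3].** For $\boldsymbol\alpha=(i,-a+ib,a+ib)$ we have $I_*=1$. As $a$ increases from $0$ to $\infty$, $K_2$ decreases strictly from $(1+2b)^2$ to $(1+2b)^2/(1+2b^2)\le3$. The region $K_2>8$, $a>0$, therefore has the form
$$
b>\frac{\sqrt8-1}2,\qquad 0<a<a_*(b)<\infty .
$$
This proves the numerical observation made in [1].

**Bounded spectra.** A disc of radius $\rho$, centred on the real axis and containing the branch points, is admissible. Hence, in every genus,
$$
I\le2\rho^2, \tag{2.7}
$$
and $B>4\rho$ implies $K_g>8$. The constant $2$ in (2.7) is optimal (Appendix B).

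## 3. Winding of real tori and the waiting time for a rogue wave

In this section the positions $a_j$ are distinct. The solutions with a given spectrum satisfy [1]
$$
|\psi(x,t)|=f(\boldsymbol\eta^0+\mathbf kx+\boldsymbol\omega t),\qquad \boldsymbol\eta^0\in\mathbb T^g=\mathbb R^g/\mathbb Z^g .
$$
The function $f^2$ is smooth, and $f$ attains its maximum $B$ only at $\boldsymbol\eta=0$ [5]. Define the amplitude deficit
$$
\delta_T(\boldsymbol\eta^0)=B-\max_{|x|,|t|\le T}|\psi(x,t)| .
$$
Moving the square amounts to changing $\boldsymbol\eta^0$, so a bound for all phases holds in all squares of the same size. For $g\le2$ the vectors $\mathbf k,\boldsymbol\omega$ span $\mathbb R^g$, and $\delta_T\equiv0$ for large $T$.

**Theorem 4.** *Let $g\ge3$. The constants below depend on the spectrum.*

*(i) If $K_g>C_r$, there is $N$ with the following property. If no $\mathbf m\in\mathbb Z^g$ with $0<|\mathbf m|\le N$ satisfies $\mathbf m\cdot\mathbf k=\mathbf m\cdot\boldsymbol\omega=0$, then there is $T$ such that every solution with this spectrum has $|\psi|^2>C_rI$ somewhere in every square of side $2T$.*

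*(ii) For Lebesgue-almost every spectrum, every $\boldsymbol\eta^0$ and all $T\ge2$,*
$$
\delta_T(\boldsymbol\eta^0)\le C\Big(\frac{\log T}T\Big)^{4/(g-2)} .
$$

*(iii) For every spectrum, almost every $\boldsymbol\eta^0$ and all sufficiently large $T$,*
$$
\delta_T(\boldsymbol\eta^0)\ge c\,(T\log T)^{-4/(g-2)} .
$$

The passage from Diophantine bounds to filling times is standard (see, e.g., [14]). The facts specific to the fNLS equation are the following two lemmas, proved in Appendix C. For the KdV equation, non-degeneracy of the frequency map was established by Bikbaev and Kuksin [15].

**Lemma 5.** *The map from spectra to planes in $\mathbb R^g$ given by $\boldsymbol\alpha\mapsto\operatorname{span}(\mathbf k,\boldsymbol\omega)$ is a submersion outside a set of measure zero.*

**Lemma 6.** *For every spectrum there are $c,C>0$ such that*
$$
c\operatorname{dist}(\boldsymbol\eta,\mathbb Z^g)^2\le B-f(\boldsymbol\eta)\le C\operatorname{dist}(\boldsymbol\eta,\mathbb Z^g)^2 .
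$$

*Proof of Theorem 4.* Consider the convex body
$$
\mathcal C_{T,r}=\{\mathbf kx+\boldsymbol\omega t+\mathbf v:\ |x|,|t|\le T,\ |\mathbf v|\le r\}.
$$
The winding over the square passes within $r$ of $\mathbb Z^g$ if and only if $\boldsymbol\eta^0+\mathcal C_{T,r}$ contains an integer point.

Khinchin's flatness theorem [16] states that a convex body in $\mathbb R^g$ without integer points satisfies $\max\mathbf m\cdot X-\min\mathbf m\cdot X\le w_g$ for some nonzero $\mathbf m\in\mathbb Z^g$. The constant $w_g$ depends only on $g$. So the winding passes within $r$ of $\mathbb Z^g$, for every $\boldsymbol\eta^0$, provided that
$$
2T\big(|\mathbf m\cdot\mathbf k|+|\mathbf m\cdot\boldsymbol\omega|\big)>w_g\qquad\text{for all }\ 0<|\mathbf m|\le\frac{w_g}{2r}. \tag{3.1}
$$

(i) Choose $r$ such that $f^2>C_rI$ within distance $r$ of $\mathbb Z^g$, and let $N=w_g/(2r)$. Then (3.1) holds for large $T$.

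(ii) For a uniformly random plane, the projection of a fixed $\mathbf m$ onto it is shorter than $\epsilon|\mathbf m|$ with probability $O(\epsilon^2)$. Take $\epsilon=|\mathbf m|^{-g/2}/\log(1+|\mathbf m|)$. These probabilities are summable over $\mathbb Z^g\setminus\{0\}$.

By Lemma 5, preimages of null sets of planes are null. The Borel–Cantelli lemma therefore gives, for almost every spectrum, a constant $c_0>0$ with
$$
|\mathbf m\cdot\mathbf k|+|\mathbf m\cdot\boldsymbol\omega|\ge\frac{c_0\,|\mathbf m|^{-(g-2)/2}}{\log(1+|\mathbf m|)}\qquad\text{for all }\mathbf m\ne0 .
$$
Let $r=C_1(\log T/T)^{2/(g-2)}$ with $C_1\ge1$. The left side of (3.1) is then at least a constant multiple of $C_1^{(g-2)/2}$, uniformly in $T\ge2$. So (3.1) holds for large $C_1$, and Lemma 6 gives $\delta_T\le Cr^2$.

(iii) For $r\le1\le T$, the phases whose winding passes within $r$ of $\mathbb Z^g$ have measure at most $\operatorname{vol}\mathcal C_{T,r}\le CT^2r^{g-2}$. For $T=2^n$ and $r_n=(2^nn)^{-2/(g-2)}$ this is $O(n^{-2})$. By the Borel–Cantelli lemma and Lemma 6, almost every phase has $\delta_{2^n}\ge cr_n^2$ for all large $n$. Since $\delta_T$ is non-increasing in $T$, (iii) follows. ∎

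The words "almost every" cannot be removed from (ii). By Lemma 5, spectra with a rational plane $\operatorname{span}(\mathbf k,\boldsymbol\omega)$ are dense. For these each winding is a closed two-dimensional torus, and for almost every phase $\delta_T$ stays away from zero.

## 4. Conclusions and outlook

The set of spectra satisfying the criterion of [1] is stable under moving the bands together, in every genus. For given heights, the infimum of $K_g$ is the value $(\sum b_j)^2/\sum b_j^2$ of a linear superposition of plane waves. Its supremum is the value for bands on one vertical line.

For almost every spectrum satisfying the criterion, rogue waves occur in every solution, with bounded gaps in space-time. For $g\ge3$, the square needed to see a wave of height $B-\varepsilon$ typically has side $\varepsilon^{-(g-2)/4+o(1)}$.

Two questions are not settled here. We do not know whether the contraction principle extends to the higher moments of $|\psi|$. We have also not closed the logarithmic gap between parts (ii) and (iii) of Theorem 4.

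## Appendix A. The mean intensity as a capacity

Here we prove Proposition 1. Assume first that $\boldsymbol\alpha$ is non-degenerate.

**The minimiser.** Since the periods of $dp$ are real, $V(z)=|\operatorname{Im}\int_{\alpha_0}^zdp|$ is a well-defined continuous function on $\mathbb C$. It vanishes at the branch points, because an integral between two of them is half a period.

Along a conjugation-symmetric path through a real point $x_0$ we have $\int_{\bar\alpha_0}^{\alpha_0}dp=2i\operatorname{Im}\int_{x_0}^{\alpha_0}dp$. This number is real, hence zero. So $V=0$ on $\mathbb R$, and $V(\bar z)=V(z)$. By (2.1),
$$
\frac{V(z)}{|y|}=1-\frac I{2|z|^2}+O(|z|^{-3}),\qquad z=x+iy\to\infty. \tag{A.1}
$$

Choose $\rho$ so that $V>0$ at all non-real points with $|z|\ge\rho$, and let $\Sigma=\{V=0,\ |z|\le\rho\}$. This is a finite union of analytic arcs. Its complement is connected, since the maximum principle excludes bounded components.

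On the complement, $v=V\operatorname{sgn}y$ is harmonic and $v_y+iv_x$ is a single-valued branch of $p'$. Thus $R=\Pi/p'$ is single-valued off $\Sigma$. Applying the argument principle to $P=R^2$ around each component shows that $\Sigma$ is admissible.

We use a classical device of axially symmetric potential theory. If $v$ is harmonic in $(x,y)$ and odd in $y$, then $\phi=v/y$ is harmonic as a function on $\mathbb R^4$, because
$$
\phi_{xx}+\phi_{yy}+\frac2y\phi_y=\frac{v_{xx}+v_{yy}}y .
$$
Hence $\phi_\Sigma=V/|y|$ is harmonic off $\widehat\Sigma$. It is bounded, because no branch point is real. It tends to $1$ at infinity, and to $0$ at every point of $\widehat\Sigma$ off the polar axis $y=0$. So $1-\phi_\Sigma$ is the equilibrium potential of $\widehat\Sigma$, and (A.1) gives
$$
\operatorname{cap}\widehat\Sigma=\frac I2,\qquad \int_{\mathbb R^4}|\nabla\phi_\Sigma|^2=2\pi^2I. \tag{A.2}
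$$
Near a point of a sphere $\{(a_j,b_j\mathbf n)\}$, the function $\phi_\Sigma$ is non-negative and not identically zero, but it vanishes at that point. It cannot be harmonic there, so the point lies in the support of the equilibrium measure.

**Minimality.** Let $\Gamma$ be admissible, and let $\Omega$ be the unbounded component of its complement. A closed curve in $\Omega$ has the same winding number about all points of a component of $\Gamma$. Therefore $R$ is single-valued in $\Omega$.

Since the periods are real, $\operatorname{Im}p$ has a single-valued branch $v\sim y$ in $\Omega$. This branch is odd in $y$ and satisfies $|v|=V$. So $\phi=v/y$ is harmonic in $\widehat\Omega$, and $|\nabla\phi|=|\nabla\phi_\Sigma|$ almost everywhere.

Let $\chi$ be a test function for $\widehat\Gamma$ in (2.2). By Green's formula and (A.1),
$$
\int_{\widehat\Omega}\nabla\chi\cdot\nabla\phi=\lim_{r\to\infty}\int_{|X|=r}\partial_r\phi\,dS=2\pi^2I .
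$$
The Cauchy–Schwarz inequality and (A.2) give $\int|\nabla\chi|^2\ge2\pi^2I$. Hence $\operatorname{cap}\widehat\Gamma\ge I/2$.

**Degenerate spectra.** A set admissible for a degenerate spectrum is admissible for the reduced one. Conversely, adding the deleted points to a minimiser for the reduced spectrum gives an admissible set, and changes $\widehat\Gamma$ only by a polar set. So (2.3) holds in general.

**Continuity.** Let $J$ be the union of the segments $[\alpha_j,\alpha_j']$ and their conjugates. If $\Gamma$ is admissible for one of $\boldsymbol\alpha,\boldsymbol\alpha'$, then $\Gamma\cup J$ is admissible for the other. Subadditivity of capacity gives
$$
|I(\boldsymbol\alpha)-I(\boldsymbol\alpha')|\le2\operatorname{cap}\widehat J .
$$
As $\boldsymbol\alpha'\to\boldsymbol\alpha$, the set $\widehat J$ lies in shrinking neighbourhoods of a compact polar set, so its capacity tends to zero. ∎

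This also extends to every genus the breather limit of $I$ computed for $g=2$ in [1, Appendix B].

## Appendix B. Limiting configurations of the bands

**Bands on one line.** Let $\alpha_j=ib_j$. Deleting a pair of equal heights changes neither $I_*$ nor the alternating sum, so assume $b_0>\dots>b_g>b_{g+1}:=0$.

By the symmetry $z\mapsto-z$, the polynomial $\Pi$ has the parity of $g+1$. On each interval $b_{2l}<y<b_{2l-1}$, with $1\le l\le(g+1)/2$, the function $p'(iy)$ is therefore real and equals $\partial_y\operatorname{Im}p(iy)$. Since $V$ vanishes at both ends of the interval, Rolle's theorem gives a zero $iy_l$ of $\Pi$ inside it.

The points $\pm iy_l$, together with $0$ when $g$ is even, are all the zeros of $\Pi$. By (2.1),
$$
I_*=\sum_jb_j^2-2\sum_ly_l^2\ \ge\ \sum_jb_j^2-2\sum_lb_{2l-1}^2=\sum_j(-1)^jb_j^2. \tag{B.1}
$$

**Small bands.** Fix distinct $a_j$, put $Q(z)=\prod(z-a_j)$, and let $\beta_j=b_j^2\to0$. Take for $\mathbb A_j$ fixed small circles about $a_j$. On and outside them,
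$$
\frac1R=\frac1Q\Big(1-\sum_k\frac{\beta_k}{2(z-a_k)^2}+O(|\boldsymbol\beta|^2)\Big).
$$
Write $\Pi=Q\,\big(1+\sum_j c_j/(z-a_j)\big)$. The conditions $\oint_{\mathbb A_j}dp=0$ give $c_j=O(|\boldsymbol\beta||\mathbf c|+|\boldsymbol\beta|^2)$, so $\mathbf c=O(|\boldsymbol\beta|^2)$. By (2.1),
$$
I=\sum_jb_j^2+O(|\mathbf b|^4). \tag{B.2}
$$

**Branch points on a circle.** Let $P=z^{2n}+1$ with $n=g+1\ge2$, and put $J_l=\int_0^1t^l(1-t^{2n})^{-1/2}dt$. Consider
$$
dp=\frac{z^n-cz^{n-2}}{R}\,dz,\qquad c=\frac{J_n}{J_{n-2}} .
$$
For each root $\zeta$ of $P$, the integral of $dp$ from $0$ to $\zeta$ is $\pm\zeta^nJ_n(\zeta-\bar\zeta)$. This is real because $\zeta^n=\pm i$. So all periods are real and $I=2c$.

Finally, $2nJ_l$ is the Euler beta function at $\big(\frac{l+1}{2n},\frac12\big)$, so $c\to1$ as $n\to\infty$. Thus (2.7) is sharp.

## Appendix C. The frequency plane and the shape of the maximum

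**Proof of Lemma 5.** By the formulae for $\mathbf k$ and $\boldsymbol\omega$ in [1, Section 2], their span is the orthogonal complement in $\mathbb R^g$ of the independent real vectors $W_0,\dots,W_{g-3}$ with components
$$
W_l^j=\frac1{2\pi i}\oint_{\mathbb A_j}\frac{z^l\,dz}{R(z)},\qquad j=1,\dots,g .
$$
Define $W_l^0$ by the same formula, so that $\sum_{j=0}^gW^j_l=0$.

For each ordering of the $a_j$, these vectors are real analytic in $(\mathbf a,\boldsymbol\beta)$ on a connected domain, and they extend analytically to $\boldsymbol\beta=0$. It therefore suffices to show that $(\mathbf a,\boldsymbol\beta)\mapsto\operatorname{span}\{W_l\}$ is a submersion at $\boldsymbol\beta=0$.

There $W_l^j=a_j^l/Q'(a_j)$, up to orientation. The functionals annihilating all the $W_l$ are
$$
W\mapsto\sum_{j=0}^g(\kappa a_j+\kappa'a_j^2)W^j,\qquad \kappa,\kappa'\in\mathbb R .
$$
A cotangent vector to the Grassmannian assigns one such functional to each $l$. It is thus given by a polynomial $H(u,z)=u\,c(z)+u^2d(z)$ with $\deg c,\deg d\le g-3$.

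At $\boldsymbol\beta=0$ we have
$$
\partial_{a_k}\frac1R=\frac1{Q(z)(z-a_k)},\qquad \partial_{\beta_k}\frac1R=-\frac1{2Q(z)(z-a_k)^2}.
$$
Hence the cotangent vector annihilates the image of the differential if and only if
$$
\sum_{j=0}^g\operatorname*{Res}_{z=a_j}\frac{H(a_j,z)}{Q(z)(z-a_k)^n}=0,\qquad n=1,2,\quad k=0,\dots,g. \tag{C.1}
$$

The same sum with $H(z,z)$ in the numerator vanishes, since $\deg H(z,z)\le g-1$. Subtracting it removes the terms with $j\ne k$. For $j=k$ we have
$$
H(a_k,z)-H(z,z)=(a_k-z)h_k(z),\qquad h_k(z)=c(z)+(a_k+z)d(z).
$$
So (C.1) says that $h_k(a_k)=h_k'(a_k)=0$ for all $k$.

By the first condition, the polynomial $c+2zd$, of degree at most $g-2$, has $g+1$ zeros and so vanishes. Then $h_k=(a_k-z)d$, and the second condition gives $d(a_k)=0$ for all $k$. Hence $c=d=0$, and the differential is onto. ∎

**Proof of Lemma 6.** The upper bound holds because $f^2$ is smooth and maximal at $0$. Since the maximum is unique, it is enough to prove the lower bound near $0$.

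We use the standard Lax polynomials of a finite-band solution [2, 3]; Wright [17] used them to give another proof of the amplitude formula. Near $\boldsymbol\eta=0$ there are polynomials $F,G$, continuous in $\boldsymbol\eta$, with these properties:

- $F$ is real and monic of degree $g+1$.
- $G$ has degree $g$ and, after multiplication by a phase factor, leading coefficient $f(\boldsymbol\eta)$.
- $F^2+|G|^2=P$ on $\mathbb R$.
- Up to sign and a fixed shift, $\boldsymbol\eta$ is the Abel image of the $g$ points $(\mu,F(\mu))$ with $G(\mu)=0$.

Write $G=G_1+iG_2$ with real polynomials $G_1,G_2$, so that $\deg G_2\le g-1$. Put $A=F-iG_1$. The zeros $\nu_j$ of $A$ satisfy $\sum\operatorname{Im}\nu_j=f$, and $|A|^2=P-G_2^2$ on $\mathbb R$. Using
$$
\text{p.v.}\int_{\mathbb R}\log\frac{|x-\nu|^2}{|x-\alpha|^2}\,dx=2\pi\big(|\operatorname{Im}\nu|-|\operatorname{Im}\alpha|\big),
$$
we obtain
$$
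f\le\sum_j|\operatorname{Im}\nu_j|=B+\frac1{2\pi}\int_{\mathbb R}\log\Big(1-\frac{G_2^2}P\Big)dx\le B-\frac1{2\pi}\int_{\mathbb R}\frac{G_2^2}P\,dx. \tag{C.2}
$$

At $\boldsymbol\eta=0$ equality holds, so $G_2=0$ and $A=A_0:=\prod(z-\alpha_j)$. The argument of $A_0(x)$ increases strictly, by $(g+1)\pi$ in total, along $\mathbb R$. Hence $G=-\operatorname{Im}A_0(x)$ has $g$ simple real zeros.

For $\boldsymbol\eta$ near $0$, the $\nu_j$ are the simple zeros of $P-G_2^2$ near the $\alpha_j$. So $A-A_0=O(\|G_2\|^2)$, in any norm on polynomials of this degree. The points $(\mu,F(\mu))$ therefore move by $O(\|G_2\|)$, and $|\boldsymbol\eta|\le C\|G_2\|$. Together with (C.2), this gives $B-f\ge c|\boldsymbol\eta|^2$. ∎
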